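# A one-page proof of an optimal private-coin lower bound for uncertain communication

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghazi and Sudan proved that private coins cannot replace public coins in communication with contextual uncertainty. Their lower bound is an iterated logarithm of the input length $n$. We give a short, self-contained proof of a stronger statement. For the functions $a(x)a(y)$, one bit suffices without uncertainty or with public coins, but private-coin protocols need $n-O(1)$ bits. The proof uses only a sign symmetry, the pigeonhole principle and a Chernoff-type estimate. In an independent section we also give a short proof of their $\Omega(\sqrt{kI})$ lower bound for public-coin protocols.

## 1. Introduction

### The model

The model is due to Ghazi, Komargodski, Kothari and Sudan [GKKS]. Fix a distribution $\mu$ on input pairs and a class $\mathcal F$ of pairs of Boolean functions. Alice receives $(f,x)$ and Bob receives $(g,y)$. A protocol has *error* $\varepsilon$ if, for every $(f,g)\in\mathcal F$, Bob outputs $g(x,y)$ with probability at least $1-\varepsilon$ over $(x,y)\sim\mu$ and the coins. Its *cost* is the largest number of bits sent. We write:

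- $\mathsf{PrivCCU}^\mu_\varepsilon(\mathcal F)$ for the least cost of a two-way private-coin protocol with error $\varepsilon$;
- $\mathsf{owPubCCU}^\mu_\varepsilon(\mathcal F)$ for the least cost of a one-way public-coin protocol with error $\varepsilon$;
- $\mathsf{owCC}^\mu_0(f)$ for the one-way cost of computing $f$ with zero error under $\mu$ when both players know $f$;
- $\Delta_\mu(f,g)$ for $\Pr_\mu[f\ne g]$.

Let $\mathcal U$ be the uniform distribution on $\{0,1\}^n\times\{0,1\}^n$. Logarithms are to base 2.

### Previous results

Suppose that the pairs in $\mathcal F$ are close and that each function has a $k$-bit one-way protocol. Then $O(k(1+I))$ bits suffice with public coins, where $I$ is the mutual information between $x$ and $y$ [GKKS]. The main theorem of Ghazi and Sudan shows that this fails with private coins, even when $I=0$.

**Theorem A** ([GS, Theorem 1.1]). *For every sufficiently small $\delta>0$ there are an integer $\ell=\ell(\delta)$ and a class $\mathcal F$ such that:*

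1. *$\Delta_{\mathcal U}(f,g)\le\delta$ for all $(f,g)\in\mathcal F$;*
2. *$\mathsf{owCC}^{\mathcal U}_0(f),\mathsf{owCC}^{\mathcal U}_0(g)\le\ell$ for all $(f,g)\in\mathcal F$;*
3. *for all $\eta>0$ and $\epsilon\in(4\delta,1/2]$,*
$$\mathsf{PrivCCU}^{\mathcal U}_{\epsilon/2-2\delta-\eta}(\mathcal F)=\Omega(\eta^2\log^{(t)}n)$$
*for some positive integer $t=\Theta((\epsilon/\delta)^2)$, where $\log^{(t)}$ is the $t$-fold iterated logarithm.*

Their class consists of majorities over small sets of coordinates. The proof reduces from a game on shift graphs, using a stretching gadget and a statistical test. It relies on Linial's chromatic-number bound, two general simulations between protocol models, a two-dimensional Berry–Esseen theorem and Sheppard's formula.

They note that their class cannot give more than $\Theta(\log\log n)$, and they ask for better bounds. I know of no later simplification or improvement.

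### What is new

Write Boolean values as $\pm1$ and let $N=2^n$. Identify functions $a:\{0,1\}^n\to\{\pm1\}$ with points of $\{\pm1\}^N$, and let $d$ denote Hamming distance. Define
$$f_a(x,y)=a(x)a(y),\qquad \mathcal F_\delta=\{(f_a,f_b): d(a,b)\le\delta N/2\}.$$

**Theorem 1.** *For every $n\ge1$ and $0<\delta<1/2$:*

1. *$\Delta_{\mathcal U}(f,g)\le\delta$ for all $(f,g)\in\mathcal F_\delta$;*
2. *$\mathsf{owCC}^{\mathcal U}_0(f_a)\le1$ for all $a$;*
3. *$\mathsf{PrivCCU}^{\mathcal U}_{1/2-\delta}(\mathcal F_\delta)\ge n-3\log(1/\delta)-4$.*

**Theorem 1 implies Theorem A with $\ell=1$.** The error allowed in Theorem A is less than $1/2-\delta$, and it is nonnegative only if $\eta<1$. For $n\ge6\log(1/\delta)+8$, our bound is therefore at least $n/2\ge\frac12\eta^2\log^{(t)}n$, for every $t\ge1$.

For fixed $\delta$ the bound is optimal up to an additive constant, because Alice can send $x$. The proof uses none of the ingredients listed above and is given in full in Section 2.

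The idea is that $f_a=f_{-a}$, so Alice behaves identically for $a$ and $-a$. The correlation between her behaviour and $a(x)$ is thus an odd function of $a$, with one coordinate per transcript. If there are few transcripts, this function nearly agrees at two almost antipodal points. That contradicts correctness.

## 2. Proof of Theorem 1

We need the standard fact that a large subset of the cube contains an almost antipodal pair.

**Lemma 2.** *Let $r>0$ and $A\subseteq\{\pm1\}^N$. If $d(a,-a')>r$ for all $a,a'\in A$, then $|A|/2^N\le e^{-r^2/(2N)}$.*

*Proof.* Assume $A\neq\emptyset$ and put $\varphi(a)=d(-a,A)-d(a,A)$. This function is odd, so it has mean zero. It exceeds $r$ on $A$, and flipping one coordinate changes it by at most 2.

Write $\varphi=\varphi_0+a_N\varphi_1$, where $\varphi_0,\varphi_1$ do not depend on the last coordinate $a_N$. Then $|\varphi_1|\le1$, so for uniform $a$,
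$$\mathbb E\,e^{\lambda\varphi}=\mathbb E\big[e^{\lambda\varphi_0}\cosh(\lambda\varphi_1)\big]\le e^{\lambda^2/2}\,\mathbb E\,e^{\lambda\varphi_0}.$$
The function $\varphi_0$ again has mean zero and changes by at most 2 under a flip. Repeating the step gives $\mathbb E\,e^{\lambda\varphi}\le e^{\lambda^2N/2}$. Now apply Markov's inequality with $\lambda=r/N$. ∎

*Proof of Theorem 1.* The functions $f_a$ and $f_b$ agree at $(x,y)$ unless $a(x)\ne b(x)$ or $a(y)\ne b(y)$. This proves part 1. For part 2, the players fix a representative $a$ of their common function, and Alice sends $a(x)$.

For part 3, take a private-coin protocol with cost $c$ and error $1/2-\delta$. We may run it on any pair $(f_a,f_b)$, filling in undefined moves arbitrarily and stopping after $c$ bits. It has $D\le2^c$ transcripts. Let $\Pi\in\{\pm1\}$ be its output.

**Step 1: an odd map.** A transcript $\tau$ occurs exactly when each player's coins are consistent with $\tau$ and that player's input. The two players' coins are independent, so on inputs $(f,x)$ and $(g,y)$,
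$$\mathbb E_{\text{coins}}\,\Pi=\sum_\tau p_\tau(f,x)\,q_\tau(g,y).$$
Here $p_\tau$ is the probability that Alice's coins are consistent with $\tau$. The factor $q_\tau$ is the expectation of Bob's output on $\tau$ times the indicator that his coins are consistent with $\tau$.

Define $P(a),Q(b)\in\mathbb R^D$ by
$$P(a)_\tau=\mathbb E_x\big[a(x)\,p_\tau(f_a,x)\big],\qquad Q(b)_\tau=\mathbb E_y\big[b(y)\,q_\tau(f_b,y)\big].$$
Since $f_{-a}=f_a$,
$$P(-a)=-P(a).\tag{1}$$
Since $x$ and $y$ are independent, running the protocol on $(f_a,f_b)$ gives
$$\langle P(a),Q(b)\rangle=\mathbb E\big[a(x)b(y)\,\Pi\big]\in[-1,1].\tag{2}$$
If $d(a,b)\le\delta N/2$, then $\Pr[\Pi\ne b(x)b(y)]\le1/2-\delta$ and $\Pr[a(x)\ne b(x)]\le\delta/2$. Hence $\Pr[\Pi\ne a(x)b(y)]\le(1-\delta)/2$. That is,
$$\langle P(a),Q(b)\rangle\ge\delta\qquad\text{whenever }d(a,b)\le\delta N/2.\tag{3}$$

**Step 2: pigeonhole.** Give $\mathbb R^D$ the norm
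$$\|v\|=\max\Big\{\|v\|_\infty,\ \max_b|\langle v,Q(b)\rangle|\Big\}.$$
By (2) and $0\le p_\tau\le1$, every $P(a)$ lies in the unit ball.

Choose a maximal set of points $P(a)$ with pairwise distances at least $\delta$. The open balls of radius $\delta/2$ around them are disjoint and lie in the ball of radius $1+\delta/2$. Comparing volumes shows that at most $(1+2/\delta)^D\le e^{2D/\delta}$ points were chosen.

By maximality, every $P(a)$ is at distance less than $\delta$ from a chosen point. So some $A\subseteq\{\pm1\}^N$ satisfies
$$|A|/2^N\ge e^{-2D/\delta}\qquad\text{and}\qquad\|P(a)-P(a')\|<2\delta\quad\text{for all }a,a'\in A.\tag{4}$$

**Step 3: $A$ has no almost antipodal pair.** Suppose that $a,a'\in A$ and $d(a,-a')\le\delta N/2$. By (1) and (3),
$$\langle P(a)-P(a'),Q(a)\rangle=\langle P(a),Q(a)\rangle+\langle P(-a'),Q(a)\rangle\ge2\delta,$$
which contradicts (4).

Lemma 2 with $r=\delta N/2$ now gives $e^{-2D/\delta}\le e^{-\delta^2N/8}$. Therefore $2^c\ge D\ge\delta^3\,2^n/16$. ∎

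This completes the proof of Theorem 1, and hence of Theorem A.

## 3. Remarks and credit

**One bit suffices with public coins.** The players pick a common uniform $z\in\{0,1\}^n$. Alice sends $f(x,z)$, and Bob outputs $f(x,z)g(z,y)$. Since $g(x,y)=g(x,z)g(z,y)$, the error is $\Delta_{\mathcal U}(f,g)\le\delta$. This is a one-sample version of the protocol in [GKKS].

For $\delta\le1/4$ and any error in $[\delta,1/2-\delta]$, the gap is thus one bit against $n-O_\delta(1)$ bits. Ghazi and Sudan point out that no analogue of Newman's theorem [N], which removes public coins at an additive cost of $O(\log n)$, was known in this model. Theorem 1 rules out even an additive cost of $o(n)$.

**Long descriptions are not needed for a separation.** Let $a$ and $b$ depend only on the first $m$ input bits. A protocol for this subclass gives a protocol for $m$-bit inputs, since the players can sample the other bits privately. So it costs at least $m-3\log(1/\delta)-4$. With $m=\lfloor\log n\rfloor$, the functions have $n$-bit descriptions and still give Theorem A. With $m=\lfloor\log\log n\rfloor$, they have $(\log n)$-bit descriptions and need $\log\log n-O_\delta(1)$ bits.

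**Sources of the ideas.** The factorization over transcripts is classical [PS, KN]. Discretizing transcript vectors is the usual way to compare private-coin and deterministic protocols [KN, Kr, MSY]. The proof of Lemma 2 is the method of bounded differences [M].

Relations (1) and (3) say that $P$ and $Q$ sign-represent the Gap Hamming Distance problem on $N$ bits. Its sign-rank has been bounded by topological methods [HHM, FHV], and [FHV] records that isoperimetry suffices when the radius is linear in $N$. Steps 2 and 3 are an elementary substitute for those results. The new ingredients are the class $\mathcal F_\delta$ and the signed average in Step 1.

## 4. The public-coin lower bound

The other lower bound of Ghazi and Sudan [GS, Theorem 1.3] improves the $\Omega(\sqrt I)$ bound of [GKKS] to $\Omega(\sqrt{kI})$ for one-way protocols. It is the statement below, with an unspecified small constant error, an implied constant depending on $\delta$, and the restriction $k=o(\exp(\sqrt n))$.

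Their proof uses the noise stability of majority, a Hamming-distance lower bound, message compression, a discrepancy bound and a strong direct product theorem. With a different class, basic entropy inequalities suffice, and $k$ is unrestricted.

**Theorem 3.** *Let $0<\delta\le1/4$, $k\ge1$ and $n\ge25$. There are a distribution $\mu$ on $\{0,1\}^{kn}\times\{0,1\}^{kn}$ with mutual information $I=(1-O(n^{-1/2}))kn$ and a class $\mathcal F$ such that:*

1. *$\Delta_\mu(f,g)\le\delta$ for all $(f,g)\in\mathcal F$;*
2. *$\mathsf{owCC}^\mu_0(f),\mathsf{owCC}^\mu_0(g)\le k$ for all $(f,g)\in\mathcal F$;*
3. *$\mathsf{owPubCCU}^\mu_{1/4}(\mathcal F)\ge\frac{\delta}{20}\sqrt{kI}$.*

The proof combines a Fano-type encoding argument with the chain rule, in the style of information complexity [BJKS]. Let $h$ be the binary entropy function.

**Lemma 4.** *Let $T:[R]\to\{0,1\}^k$ be a uniformly random table, and let $X\in[R]$ be uniform and independent of $T$. Let $M$ be any jointly distributed variable with at most $D$ values. Suppose that a guess $G(M,T)\in\{0,1\}^k$ differs from $T(X)$ in $\varepsilon k$ positions on average. Then*
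$$I(M;T\mid X)\ge k\big(1-h(\varepsilon)-D/R\big).$$

*Proof.* Given $T$, draw $M_1,\dots,M_R$ independently, where $M_u$ has the law of $M$ given $T$ and $X=u$. By conditional independence,
$$I(T;M_1,\dots,M_R)\le\sum_u I(T;M_u)=R\cdot I(M;T\mid X).$$
Given $M_1,\dots,M_R$, the table $T$ is determined by the list $(G(m,T))_m$ and the error strings $T(u)\oplus G(M_u,T)$. The list has at most $kD$ bits. The $kR$ error bits have joint entropy at most $kR\,h(\varepsilon)$, by subadditivity and concavity. Thus
$$kR=H(T)\le R\cdot I(M;T\mid X)+kD+kR\,h(\varepsilon).\qquad∎$$

*Proof of Theorem 3.* Put $s=\lfloor\sqrt n\rfloor$ and $L=ks$. Alice's input $x=(x_1,\dots,x_s)$ consists of independent uniform $L$-bit blocks. Bob's input is $y=(i,t,x_{-i})$, where $i\in[s]$ and $t\in[k]$ are fresh uniform indices and $x_{-i}$ omits block $i$. Both inputs fit in $sL\le kn$ bits, and we pad them with zeros. We have $I=(s-1)L=(1-O(n^{-1/2}))kn$ and $\sqrt{kI}\le L$.

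For a tuple $a=(a_1,\dots,a_s)$ of tables $a_j:\{0,1\}^L\to\{0,1\}^k$, let $F_a(x,y)$ be bit $t$ of $a_i(x_i)$. Let $\mathcal F$ consist of the pairs $(F_a,F_b)$ with $a_j\ne b_j$ for at most $\delta s$ indices $j$.

Part 1 holds because $i$ is uniform. For part 2, Alice sends $\bigoplus_j a_j(x_j)$, and Bob cancels the terms with $j\ne i$.

For part 3, take a one-way public-coin protocol with cost $c$ and error $1/4$. Let $J=\{s-\lfloor\delta s\rfloor,\dots,s\}$. For $K\subseteq[s]$ with $|K|\in J$, let $a^K$ be $a$ with the tables outside $K$ replaced by zero tables. Then $(F_a,F_{a^K})\in\mathcal F$ and $\Pr[i\in K]\ge3/4$. So the error on this pair, conditioned on $i\in K$, is at most $1/3$.

Choose $a$, $x$, $t$, a number $p\in J$ and a permutation $\sigma$ of $[s]$ uniformly and independently. Run the protocol on $(F_a,F_{a^K})$ with $K=\sigma([p])$ and $i=\sigma(p)$. Given $K$, the index $i$ is uniform in $K$, so the error is at most $1/3$. Fix $\sigma$ and the coins so that this remains true, and rename the blocks so that $\sigma$ is the identity.

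Alice's message is now a single function $M=M(a,x)$ with at most $2^c$ values. For each $i\in J$, Bob's answers for $t=1,\dots,k$ form a guess for $a_i(x_i)$ that depends only on $(M,a_{\le i},x_{-i})$. Let $\varepsilon_i$ be its expected fraction of wrong bits. The average of the $\varepsilon_i$ is at most $1/3$.

Condition on $(a_{<i},x_{-i})$ and apply Lemma 4 with $T=a_i$ and $X=x_i$. Averaging and using the concavity of $h$ gives
$$I(M;a_i\mid a_{<i},x)\ge k\big(1-h(\varepsilon_i)-2^{c-L}\big).$$
By the chain rule and concavity again,
$$c\ge I(M;a\mid x)\ge|J|\,k\,\big(1-h(1/3)-2^{c-L}\big).$$

If $c\le L-5$, the last factor exceeds $1/20$, because $h(1/3)<0.9183$. Since $|J|k\ge\delta L$, we get $c\ge\delta L/20$. Otherwise $c\ge L-4\ge L/5$, as $L\ge5$. In both cases $c\ge\frac{\delta}{20}\sqrt{kI}$. ∎
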